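# Independently Quantized Persistent Currents in Self-Organized Stacks of Anti-Dipolar Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that an anti-dipolar condensate in a toroidal trap can split into stacked rings, and that an asymmetric weak link can set some of them into superflow. Here we prove, for the three-dimensional extended Gross-Pitaevskii equation, that selective currents can persist without a weak link and can be assigned ring by ring. In a wide annulus of large radius with weak axial confinement, the ground state forms a stack with arbitrarily many rings. Every pattern of winding numbers below a bound that grows with the radius is carried by a stationary state. A finite energy barrier preserves the pattern for all times. For arbitrary overlap between the rings, we also prove the persistence of a common current and, in narrow annuli, the cusps in the energy dispersion. The results rest on an exact inequality specific to the anti-dipolar sign of the interaction.

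***Introduction.*** A persistent current (PC) is a circulating state that an energy barrier separates from the state at rest [1]. PCs have been observed in toroidal condensates [2] and predicted in dipolar supersolids [3]. Attraction usually works against them, because it localizes the gas along the ring [4].

Anti-dipolar condensates [5] behave differently. They form stacks of layers [6], which become rings in a toroidal trap. Mukherjee, Arnone Cardinale and Reimann [7] found numerically that these rings support PCs, with a dispersion that is cusped at unit angular momentum and flattened below it. With an asymmetric weak link (WL), they obtained a four-ring state with winding numbers $(0,0,2,2)$ in a simulation lasting about half a second. They left open the control of such states for other numbers of rings.

Unequal windings have also been studied in double rings defined by an external barrier [8,9], and recent work treats the effect of a PC on supersolid order [10]. Rigorous results include the existence of droplet ground states [11], non-uniform ground states of nonlocal Gross-Pitaevskii models [12], and permanent currents in Ginzburg-Landau theory [13]. In the last case the container fixes the number of independent windings. We know of no earlier stability proof for currents in rings that the gas creates itself.

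In this Letter we give such a proof, with no reduction of dimension and no ansatz for the wave function. Although the trap has a single hole, a stack of $K$ rings has $K$ separately conserved winding numbers. The result is asymptotic: it requires a large ring radius, and we do not evaluate the constants.

***Model and method.*** We set $\hbar=2M=1$ and let $a_{dd}>0$ be the magnitude of the anti-dipolar length. The contact and anti-dipolar interactions together have the Fourier transform $8\pi(a_s-2a_{dd}+3a_{dd}k_\perp^2/k^2)$. With $n=|\psi|^2$, the energy functional of Ref. [7] is therefore

$$
E[\psi]=\int\left(|\nabla\psi|^2+Vn-an^2+bn^{5/2}\right)d^3r+d\,\langle n,Pn\rangle. \tag{1}
$$

Here $a=4\pi(2a_{dd}-a_s)$ and $d=12\pi a_{dd}$. The operator $P$ multiplies by $k_\perp^2/k^2$, so $0\le P\le1$. The Lee-Huang-Yang (LHY) coefficient [14] is $b=\frac{512}{15}\sqrt\pi\,a_s^{5/2}(1+\frac32a_{dd}^2/a_s^2)$. The trap $V$ is axially symmetric.

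By a *ground state* we mean a minimizer of $E-\mu N$. It also minimizes $E$ at its own atom number $N$, with value $E_0$.

Fix a radius $R$ and write $s=R\theta$. We call $u_s(r,z)=\psi(r,\theta,z)$ a *slice*. Integrals and norms of slices use the measure $(r/R)\,dr\,dz$. Revolving a slice about the axis gives a state whose value of $(E-\mu N)/2\pi R$ is

$$
G[u]=\int\left(|\nabla u|^2+(V-\mu)|u|^2-a|u|^4+b|u|^5\right)+d\,Q(|u|^2,|u|^2),
$$

where $Q(n,n')=\langle n,Pn'\rangle/2\pi R$. We call $G[u]-\inf G$ the *excess* of $u$.

The variational principle of magnetostatics [15], which here is Fourier projection onto gradients, gives

$$
\langle n,Pn\rangle=\inf_\Phi\int\left[(n-\partial_z\Phi)^2+(\partial_r\Phi)^2+r^{-2}(\partial_\theta\Phi)^2\right]d^3r .
$$

Dropping the last term and minimizing separately at each angle yields

$$
E[\psi]-\mu N\ \ge\ \oint G[u_s]\,ds+\int\frac{|\partial_\theta\psi|^2}{r^2}\,d^3r . \tag{2}
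$$

Equality holds when the density is axially symmetric. For ordinary dipoles the coefficient of $P$ is negative and the inequality is reversed.

Except in Result 1, we use $V=U(r-R)+\omega_z^2z^2/4$ between hard walls at $R_\pm=R\pm W/2$, with any fixed bounded $U\ge0$. We choose the length unit so that $W=1/3$, and take $R\ge1$. The letters $c$ and $C$ denote positive constants that may change between formulas. They never depend on $R$, the number of rings or the winding numbers.

We allow, but do not require, a bounded WL potential $V_l\ge0$ rotating at frequency $\Omega$. Let $\bar V_l$ be the angular average of $\sup_{r,z}V_l$, and $L$ the angular momentum. At fixed $N$, the rotating-frame energy is, up to a constant,

$$
\mathcal H[\psi]=E[\psi]+\int V_l\,n\,d^3r-\Omega L-E_0+\tfrac32\Omega^2R^2N .
$$

We call a winding pattern $(q_1,\dots,q_K)$ *protected* if the following hold with some $\Delta>0$ independent of $R$:

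- Every $N$-atom state with $\mathcal H<\Delta$ has a well-defined pattern, which is constant along any $L^2$-continuous path of such states.
- Some local minimizer of $\mathcal H$ has the given pattern and satisfies $\mathcal H<\Delta/2$.

As shown in the section on time evolution, two ingredients suffice. The first is a *labelling*. This means that, for some $\alpha,\delta>0$, all slices closer than $3\alpha/2$ to a slice of excess at most $\delta$ carry a locally constant integer $K$ and continuous nonzero complex amplitudes $\Gamma_1,\dots,\Gamma_K$. Then $q_j$ is the winding number of $s\mapsto\Gamma_j(u_s)$. The second ingredient is a trial state with the desired pattern and $\mathcal H<\Delta/2$.

***Ground states of the toroidal condensate.*** We first show why the layers are closed rings.

**Result 1.** *In any axially symmetric confining trap, and for any $a_s>0$, every ground state is axially symmetric.*

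Indeed, the right side of Eq. (2) is at least $2\pi R\min G$. A revolved minimizer of $G$ attains this value, and equality forces $\partial_\theta\psi=0$.

To obtain layers, set $\omega_z=0$ for the moment. Let $\mu_*$ be the infimum of $E/N$ over axially symmetric states, and $\mu_1\ge0$ the lowest radial single-particle level. Let $G_*$ be $G$ at $\omega_z=0$ and $\mu=\mu_*$, so that $\inf G_*=0$. We assume *axial binding*:

$$
\mu_*<\mu_1-\kappa\quad\text{with }\kappa>0\text{ independent of }R. \tag{3}
$$

This can be arranged whenever $a_s<2a_{dd}$. In ordinary length units, take $u=\sqrt{n_0}\cos[\pi(r-R)/W]\cos(\pi z/t)$ for $|z|<t/2$. For a product density $f(r)h(z)$, integration over $k_z$ and the Cauchy-Schwarz inequality give $\langle n,Pn\rangle\le\frac12(\int h)^2\|f\|_2\|\nabla f\|_2$. The weight $r/R$ drops out by parity, and

$$
\mu_*\le\max U+\frac{\pi^2}{W^2}+\frac{\pi^2}{t^2}-\frac9{16}an_0+\Big(\frac{32}{15\pi}\Big)^2bn_0^{3/2}+\frac{\sqrt3\,\pi}{8}\frac{t}{W}\,dn_0 .
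$$

For $a>0$ this becomes negative if we choose, in order, $n_0$ small, $t$ large, $W$ large and $U$ small. For $a\le0$ all interaction terms in Eq. (1) are nonnegative, so Eq. (3) fails.

As an example, take the values $a_s=103a_0$ and $a_{dd}=65.5a_0$ of Ref. [7]. With $U=0$, $W=40\,\mu$m, $t=1.6\,\mu$m and $n_0=2200\,\mu\mathrm m^{-3}$, the bound is approximately $(3.86-23.04+10.14+7.82)\,\mu\mathrm m^{-2}<0$.

Next, divide the $z$ axis into unit cells and let $m_i=\int_{\text{cell }i}|u|^2$. Call a cell *heavy* if $m_i>\eta$, and let $D_i$ be the distance from cell $i$ to the nearest heavy cell. Define the local amplitude $A_u(z)=\int_{|z'-z|<1/2}u$. The following lemma is proved in Appendix B.

**Lemma.** *Assume Eq. (3). There are positive constants $\eta,\alpha,\Lambda,\delta_*,R_0$ such that, for $R\ge R_0$:*

*(a) If $\omega_z\ge0$, $\mu_*\le\mu\le\mu_1-\kappa/2$ and $u$ has excess at most $\delta\le1$, then $m_i\le C(\delta+e^{-cD_i})$ and $\int_{\text{cell }i}|u|^4\le Cm_i$.*

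*(b) If $G_*[u]\le\delta\le\delta_*$, the heavy cells form clusters of length at most $C$, separated by at least $c\delta^{-1/3}$.*

*(c) In case (b), let $z_j$ be the center of a heavy cell in cluster $j$. These points are more than $5\Lambda$ apart, and $|A_u(z_j)|\ge4\alpha$. For $|z-z_j|\le\Lambda$, $A_u(z)$ lies within $\alpha$ of a fixed ray $e^{i\varphi_j}[0,\infty)$. Everywhere else, $|A_u|\le\alpha$.*

*(d) For every large $D$ there is a slice $v\ge0$ of axial length below $D/2$, with one cluster, $\eta\le\|v\|^2\le C$ and $G_*[v]\le C/D^2$.*

*No constant depends on $\omega_z$ or $\mu$.*

Each cluster is the cross section of one ring. We now restore the axial trap and put

$$
\mu=\mu_*+\beta\omega_z,\qquad \varepsilon=(\beta^3\omega_z)^{1/2}.
$$

**Result 2.** *Assume Eq. (3) and $R\ge R_0$. There are constants $\beta_0\ge1$ and $\varepsilon_0>0$ such that, for $\beta\ge\beta_0$ and $0<\varepsilon\le\varepsilon_0$, every ground state has uniform phase and positive density between the walls. It consists of $K$ rings, separated by at least $c\varepsilon^{-1/3}$, with*

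$$
c\beta\le K\le C\beta^2/\varepsilon,\qquad cRK\le N\le CRK .
$$

To prove this, let $\sigma=\beta\omega_z\le\varepsilon^2$. A slice of excess at most $\delta\le1$ has $G[u]\le\delta$, because $G[0]=0$. By part (a) it has $m_i\le C$. Hence

$$
G_*[u]=G[u]+\int\Big(\sigma-\frac{\omega_z^2z^2}4\Big)|u|^2\le\delta+C\sigma\Big(1+\frac{\sqrt\sigma}{\omega_z}\Big)\le\delta+C\varepsilon. \tag{4}
$$

The ground-state slice $u_0$ has $\delta=0$. Parts (a) and (b) then give the separation and $\eta K\le\|u_0\|^2\le CK$.

For the lower bound on $K$, place $K_0$ copies of $v$ around $z=0$ at integer spacing $D$. By part (d) and the kernel bound (A1) of Appendix A,

$$
G\le K_0\left(C/D^2+C\omega_z^2K_0^2D^2-\sigma\eta\right).
$$

Choose $D$ to be a large multiple of $\sigma^{-1/2}$, and then $K_0$ a small multiple of $\beta$. The bracket is then below $-\sigma\eta/2$. Since $G[u_0]\ge-\sigma\|u_0\|^2$, we obtain $K\ge c\beta$.

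For the upper bound, $G[u_0]\le0\le G_*[u_0]$ implies $\langle z^2\rangle\le4\sigma/\omega_z^2$. At least half of $\|u_0\|^2$ therefore lies in $|z|\le\sqrt{8\sigma}/\omega_z$. With $m_i\le C$, this gives $K\le C\beta^2/\varepsilon$. Positivity and the uniform phase follow from Appendix A.

***Rotation with a common winding number.*** The statements of this section require neither Eq. (3) nor weak axial confinement. They therefore also apply to supersolids with strongly overlapping rings. Let $E(\ell)$ be the lowest energy at fixed $N$ and $\ell=L/N$, without a WL.

**Result 3.** *Let $a_s>0$ and $\omega_z>0$.*

*(i) Let $q\ge1$ be an integer with $\Omega_-\equiv(2q-1)/R_-^2<\Omega_+\equiv(2q+1)/R_+^2$. Let $u_q\neq0$ minimize the functional $G_q$ obtained from $G$ by adding $q^2/r^2$ to $V$. At the atom number of $u_qe^{iq\theta}$,*

$$
E(\ell)-E(q)\ge N\max\{\Omega_-(\ell-q),\ \Omega_+(\ell-q)\}. \tag{5}
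$$

*(ii) Let $\mu$ exceed the single-particle ground energy by a fixed amount. There is $c_0>0$, independent of $R$, such that a common winding $q$ is protected whenever $q^2/R+N(\bar V_l+\Omega^2R^2)\le c_0$.*

Equation (5) is a cusp, with a slope jump of at least $N(\Omega_+-\Omega_-)$. For $q=1$ it holds in every annulus with $R_+<\sqrt3R_-$.

For (i), expand $\psi$ in harmonics $e^{im\theta}$. For $\Omega_-\le\Omega\le\Omega_+$ and every integer $m$,

$$
\frac{m^2-q^2}{r^2}-\Omega(m-q)=(m-q)\Big(\frac{m+q}{r^2}-\Omega\Big)\ge0 .
$$

Equation (2) then gives $E-\mu N-\Omega(L-qN)\ge2\pi R\min G_q$. Equality holds for $u_qe^{iq\theta}$, which proves Eq. (5).

For (ii), we label slices by the single amplitude $\Gamma_1(u)=\int e^{-z^2}u$. A small multiple of the single-particle ground state shows that $\min G\le-c$. The trap and the LHY term bound the $H^1$ norm and $\int z^2|u|^2$ of all slices with excess at most one.

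A sequence with excess tending to zero thus has a subsequence converging in $L^2$ to a nonzero limit, even if $R$ varies. By Appendix A, the limit is a constant phase times a positive function. Consequently $|\Gamma_1|\ge c$ at small excess. Since $\Gamma_1$ is a bounded linear functional, it is a labelling. The trial state $u_0e^{iq\theta}$ has $\mathcal H\le C[q^2/R+N(\bar V_l+\Omega^2R^2)]$, which is below $\Delta/2$ for small $c_0$.

***Selective rotation.*** We now come to the main result.

**Result 4.** *Take a $K$-ring ground state as in Result 2, with $\varepsilon_0$ small enough. There are $c,c_0>0$, independent of $R$, $\beta$ and $\omega_z$, such that every pattern $(q_1,\dots,q_K)\in\mathbb Z^K$ with*

$$
\frac1R\sum_{j=1}^Kq_j^2+Ne^{-c\varepsilon^{-1/3}}+N\left(\bar V_l+\Omega^2R^2\right)\le c_0 \tag{6}
$$

*is protected, in the same trap and at the same atom number.*

The three terms bound the flow energy, the Josephson energy and the effect of stirring. To see that the condition can be met, fix any large $\beta$, take $\omega_z=\beta^{-3}(\ln R)^{-8}$, and set $V_l=\Omega=0$. The second term then vanishes faster than any power of $1/R$. For large $R$ the stack has at least $c\beta$ rings, and all patterns with

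$$
|q_j|\le\frac{c\sqrt R}{\beta\ln^2R}
$$

are protected. Any subset of the rings can thus have zero winding, while the others circulate in either direction with different quanta.

We first construct the labelling. By Eq. (4), a slice $\bar u$ of excess at most $\delta=\delta_*/2$ satisfies part (c) of the Lemma. If $\|u-\bar u\|<3\alpha/2$, then $|A_u-A_{\bar u}|\le\|u-\bar u\|/\sqrt3<\alpha$.

The set $\{z:|A_u(z)|>2\alpha\}$ therefore contains every $z_j$ and lies within $\Lambda$ of these points. It splits into groups of diameter at most $2\Lambda$ that are more than $3\Lambda$ apart. This splitting depends only on $u$. Order the groups along $z$ and define

$$
\Gamma_j(u)=\int_{\text{group }j}A_u\left(|A_u|-2\alpha\right)dz .
$$

The number of groups is locally constant and each $\Gamma_j$ is continuous. On group $j$, $A_u$ has modulus above $2\alpha$ and lies within $2\alpha$ of the ray in part (c). Hence $\mathrm{Re}(e^{-i\varphi_j}A_u)>0$ there, and $\Gamma_j\ne0$. These labels follow the rings if they move or bend.

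For the trial state, multiply $u_0>0$ by a cutoff $0\le\zeta(z)\le1$. It equals one except in the middle cell of each gap, where it dips to zero. This splits $\zeta u_0$ into disjoint pieces $u^{(1)},\dots,u^{(K)}$. Set

$$
\psi=\tau\sum_ju^{(j)}e^{iq_j\theta}, \tag{7}
$$

where $\tau$ restores the atom number. The density is axially symmetric, so Eq. (2) is an equality.

By part (a), the cut cells and their neighbors have $m_i\le Ce^{-c\varepsilon^{-1/3}}$. Their kinetic energy is bounded (Appendix B, Step 1), so each cut raises the local terms of $G$ by at most $C\sqrt{m_i}$.

The nonlocal term changes by $-d\,Q\big((1-\zeta^2)u_0^2,(1+\zeta^2)u_0^2\big)$. Equal or adjacent cells contribute an exponentially small amount per cut. All other cells lower the energy, by Eq. (A1).

Finally, $\tau-1$ is exponentially small. Each term of $G[\zeta u_0]$ has modulus at most $CK$, because the total is at most $CK$ and part (a) bounds the negative terms. Cutting and normalizing therefore cost at most $CNe^{-c\varepsilon^{-1/3}}$ in total.

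Ring $j$ holds $N_j\le CR$ atoms, so the flow costs at most $\sum_jq_j^2N_j/R_-^2$. The WL costs at most $N\bar V_l$, and $|\Omega L|\le\sum_jq_j^2N_j/R^2+\Omega^2R^2N/4$. Thus $\mathcal H[\psi]$ is at most a constant times the left side of Eq. (6), and is below $\Delta/2$ for small $c_0$.

Within $\Lambda$ of $z_j$, the local amplitude of $\psi$ equals $\tau e^{iq_j\theta}A_{u_0}$. Elsewhere its modulus is below $2\alpha$. The trial state therefore has the required pattern.

It also constrains the dispersion. Choose $q_j\in\{0,1\}$, so that $\ell=\sum_jq_jN_j/N$. Equation (2) and the Cauchy-Schwarz inequality give $E(1)-E(0)\ge N/R_+^2$. Hence

$$
\frac{E(\ell)-E(0)}{E(1)-E(0)}\le\frac{R_+^2}{R_-^2}\,\ell+CR^2e^{-c\varepsilon^{-1/3}} .
$$

These values of $\ell$ are spaced by at most $C/K$. In the scaling above, the right side is $\ell+o(1)$, so at these points the dispersion does not rise above its chord to leading order. Ring-by-ring entry of circulation is thus a possible explanation of the flattening seen in Ref. [7].

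***Time evolution.*** It remains to show that a labelling and a trial state imply protection. The use of topological sectors of an energy sublevel set follows Ref. [13]. Here Eq. (2) provides the sectors.

Since $(R/r)^2\ge2/3$ and $|\Omega L|\le\frac16\oint\|\partial_su_s\|^2ds+\frac32\Omega^2R^2N$, Eq. (2) gives

$$
\mathcal H[\psi]\ge\oint\left(G[u_s]-\inf G+\tfrac12\|\partial_su_s\|^2\right)ds. \tag{8}
$$

Set $\Delta=\min\{\delta,\alpha\sqrt{\delta/2}\}$ and suppose $\mathcal H<\Delta$. The slices with excess above $\delta$ occupy an arc length less than $\Delta/\delta\le1$. Every $s$ is therefore within $\Delta/\delta$ of some $s'$ whose slice has excess at most $\delta$, and

$$
\|u_s-u_{s'}\|^2\le|s-s'|\oint\|\partial_su_s\|^2ds\le2\Delta^2/\delta\le\alpha^2 .
$$

The whole continuous loop $s\mapsto u_s$ is thus labelled, and its pattern is defined.

For two such states $\psi$ and $\tilde\psi$,

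$$
\sup_s\|u_s-\tilde u_s\|^2\le\frac{\|\psi-\tilde\psi\|_2^2}{2\pi R}+2\|\psi-\tilde\psi\|_2\,\|\partial_s(\psi-\tilde\psi)\|_2 .
$$

Equation (8) bounds the last factor. If the states are close in $L^2$, their loops are within $\alpha/2$ of each other. Linear interpolation between them then stays labelled, so their patterns agree. This proves the first condition for protection.

Now minimize $\mathcal H$ among $N$-atom states with $\mathcal H<\Delta$ and the given pattern. The trial state shows that the infimum is below $\Delta/2$. A minimizing sequence has bounded kinetic and trap energies. A subsequence therefore converges weakly in $H^1$ and strongly in $L^p$ for $2\le p\le5$.

The limit attains the infimum and, by the preceding paragraph, has the same pattern. Any nearby state of lower energy would also have this pattern. The limit is therefore a local minimizer and solves the stationary equation. This completes the proofs of Results 3(ii) and 4.

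It follows that any $L^2$-continuous evolution that conserves $N$ and does not increase $\mathcal H$ keeps the pattern forever, if it starts with $\mathcal H<\Delta$. This covers real-time evolution and number-conserving damping, with perturbations of any symmetry.

The number of rings can also be prescribed, if the stack need not be the ground state. Apply the same argument with $G_*$ in place of $G$ and $\mu_*N$ in place of $E_0$. Equation (8) still holds because the axial trap energy is nonnegative. Without stirring, $K$ copies of $v$ at spacing $D$ with phases $e^{iq_j\theta}$ have

$$
\mathcal H\le C\Big(R^{-1}\sum_jq_j^2+RK/D^2+\omega_z^2RK^3D^2\Big).
$$

Choose $D^2$ to be a large multiple of $RK$. For every $K$ and $0<\omega_z\le c/(RK^2)$, all patterns with $\sum_jq_j^2\le cR$ are then protected at the atom number of this stack. For large $R$ this includes the pattern $(0,0,2,2)$ of Ref. [7].

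***Conclusions.*** An anti-dipolar condensate can organize itself into arbitrarily many rings, each of which keeps its own winding number indefinitely. The mechanism has two parts. Axial repulsion keeps the rings apart in every low-energy slice, and Eq. (2) assigns a finite energy cost to changing the winding of any one ring.

The proof has limits. Selective rotation is established for large radii and exponentially weak contact between rings, so the micrometer-sized trap of Ref. [7] is not covered by Result 4. The ground-state statements concern atom numbers reached at some chemical potential. Equation (6) admits only weak stirring potentials, so we do not treat the rigid-body response of rings severed by a strong WL. Atom loss and thermal or quantum phase slips lie outside Eq. (1).

Since $\alpha$ and $\delta$ are defined by an axially symmetric problem, two-dimensional calculations could estimate the barrier in laboratory traps.

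***Appendix A: Ring kernel and phase rigidity.*** Away from coincident points, the kernel of $P$ is $\partial_z^2(1/4\pi|\mathbf r-\mathbf r'|)$. Put $Z=z-z'$, $Y=(r-r')^2+Z^2$ and $B=Y+4rr'$. With $\phi=(\theta-\theta')/2$, we have $|\mathbf r-\mathbf r'|^2=Y\cos^2\phi+B\sin^2\phi$. Integrating over the angle with $\tan\phi=\sqrt{Y/B}\tan\xi$ gives the kernel of $Q$:

$$
\mathcal K=\frac{R}{\pi Y\sqrt B}\int_0^{\pi/2}\Big(\frac{3Z^2}{Y}h^{3/2}-h^{1/2}\Big)d\xi,\qquad h=\cos^2\xi+\frac YB\sin^2\xi .
$$

For $|Z|\ge1$ we have $Z^2/Y\ge9/10$. Since $\cos^2\xi\le h\le1$, the integral lies between $9/5-\pi/2>0$ and $3\pi/2$. Therefore

$$
c\,w(|Z|)\le\mathcal K\le\frac C{Z^2}\quad(|Z|\ge1),\qquad w(D)=\frac{R}{D^2(R+D)} . \tag{A1}
$$

At shorter distances we use only $|Q(n,n')|\le\|n\|\|n'\|$.

We also need *phase rigidity*. Consider slice functionals $G^{(p)}$ with a common $\omega_z$, bounded chemical potentials and arbitrary radii $R_p\ge1$. Suppose $v_p$ has excess tending to zero, is bounded in $H^1$, and converges in $L^2$ to $v\neq0$. Then $v$ is a constant phase times a positive function.

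To prove it, pass to a subsequence along which the chemical potentials and the weights $1+(r-R_p)/R_p$ converge, and the uniformly bounded forms $Q$ converge weakly as operators. This defines a pointwise limit $G^{(\infty)}$. By the two-dimensional Sobolev inequality, $v_p\to v$ also in $L^4$ and $L^5$. For every slice $u$,

$$
G^{(\infty)}[v]\le\liminf G^{(p)}[v_p]\le\lim G^{(p)}[u]=G^{(\infty)}[u].
$$

Thus $v$ is a minimizer. So is $f=|v|$, because $|\nabla|v||\le|\nabla v|$.

The Euler-Lagrange equation has the form $-\nabla\cdot(\rho\nabla f)+\mathcal Wf=0$, with $\rho$ bounded between positive constants and $\mathcal W\in L^2_{\rm loc}$. On a connected planar domain, Harnack's inequality [16] makes every nonzero nonnegative weak solution continuous and positive. Finally, $0=G^{(\infty)}[v]-G^{(\infty)}[f]=\int f^2|\nabla(v/f)|^2$, so the phase is constant.

***Appendix B: Proof of the Lemma.*** Take $\chi_1(z)^2+\chi_2(z)^2=1$, with $|\chi_{1,2}'|\le2$ and with each function equal to 0 or 1 outside one or two *cut cells*. Let $e_i$ be the integral of $|u|^2+|u|^4$ over cells $i-1$, $i$ and $i+1$. Then

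$$
G[u]\ge G[\chi_1u]+G[\chi_2u]+cT-C\sum_{i\ \rm cut}e_i,\qquad T=\sum_{j,k}m_jm_k\,w(|j-k|),
$$

where $j$ runs over cells with $\chi_1\equiv1$ and $k$ over cells with $\chi_2\equiv1$.

To check this, note that the potential term splits exactly, and splitting lowers the LHY term. The kinetic and quartic errors are bounded by $Ce_i$. In the nonlocal cross term, equal or adjacent cells contribute at most $Ce_i$ in modulus, and Eq. (A1) applies to all others.

If $u$ has excess at most $\delta$, then $G[\chi_2u]\ge\inf G$ gives

$$
G[\chi_1u]+cT\le\delta+C\sum_{i\ \rm cut}e_i . \tag{B1}
$$

*Step 1: Local bounds.* Let $H_i=\int_{\text{cell }i}(|\nabla u|^2+|u|^5)$ and $H=\sup_iH_i<\infty$. Cut at $i\pm1$, with $\chi_1=1$ on cell $i$. Positivity of $P$ gives $G[\chi_1u]\ge cH_i-Ce_i$. Hölder's inequality and Eq. (B1) yield $H\le C(1+H^{4/5})$, so $H\le C$ and $m_i\le C$. The two-dimensional inequality

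$$
\int_{\text{cell }i}|u|^4\le Cm_i\int_{\text{cell }i}\left(|\nabla u|^2+|u|^2\right) \tag{B2}
$$

gives the quartic bound in (a), and hence $e_i\le C(m_{i-1}+m_i+m_{i+1})$.

*Step 2: Decay.* For $\mu\le\mu_1-\kappa/2$, the quadratic part of $G$ is at least $c\|u\|_{H^1}^2$. By Eq. (B2), we can fix $\eta$ so small that $G[u]\ge c\|u\|^2$ whenever $u$ has no heavy cell.

Let $S_k=\sum_{|j-i|\le k}m_j$, and cut at $i\pm k$ with $2\le k<D_i$. Equation (B1) gives $S_{k-2}\le C(\delta+S_{k+1}-S_{k-2})$, that is,

$$
S_{k-2}\le\frac C{1+C}\left(\delta+S_{k+1}\right).
$$

Iterating, with $S_k\le C(2k+1)$, proves (a).

*Step 3: Gaps.* Now take $G=G_*$, so that $G[\chi_1u]\ge0$. Cut midway between consecutive heavy cells at distance $D$. Since $w(D)\ge1/(2D^3)$, part (a) and Eq. (B1) give

$$
\eta^2/D^3\le C\left(\delta+e^{-cD}\right).
$$

Thus either $D\le D_0$, a constant, or $D\ge c\delta^{-1/3}$. Define a cluster as a maximal chain of heavy cells with steps at most $D_0$.

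*Step 4: Cluster size.* We average over the position of the cut, an idea used for the liquid drop model [17]. The logarithm that appears is the one responsible for dipolar microphases [18].

A single cut in any cell has $T\le C$. Sum this over a window of $J\le R$ cells with total mass $S$. A pair $j<k$ in the window is separated by $k-j-1$ cuts, and $w(k-j)\ge1/[2(k-j)^2]$. Adding the bounded diagonal and neighboring terms gives

$$
\sum_{j,k}\frac{m_jm_k}{1+|j-k|}\le CJ .
$$

For $p\le J$, divide the window into at most $2J/p$ blocks of length at most $p$. The Cauchy-Schwarz inequality gives $\sum_{|j-k|<p}m_jm_k\ge pS^2/2J$. Using $1/(1+D)=\sum_{p>D}1/[p(p+1)]$, we obtain

$$
(S/J)^2\ln(1+J/2)\le C .
$$

A window inside a cluster has $S\ge\eta\lfloor J/D_0\rfloor$. This is impossible for some fixed large $J_0$. Taking $R_0=J_0$ proves (b).

*Step 5: Phases.* On a heavy cell, Hölder's inequality gives $\int|u|\ge m_i^{3/2}(\int|u|^4)^{-1/2}\ge c\eta$. Call this lower bound $5\alpha$. Using (a) and (b), choose $\Lambda$ large and then $\delta_*$ small, so that the $z_j$ are more than $5\Lambda$ apart and $|A_u|\le\alpha$ farther than $\Lambda$ from them.

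The rest of (c) follows if, for some $\varphi_j$, the $L^2$ norm of $u-e^{i\varphi_j}|u|$ on $|z-z_j|\le\Lambda+1$ is at most $\alpha$. Suppose this fails along a sequence with $G_*[u_p]\le\delta_p=1/p$ and any radii $R_p\ge R_0$. Translate the offending cluster to the origin and cut it out at distance about $\delta_p^{-1/4}$. This is well inside the neighboring gaps.

By (a) and Eq. (B1), the resulting slices have $G_*\to0$. They have bounded mass, and hence bounded $H^1$ norm. Their mass beyond distance $J$ is at most $C(e^{-cJ}+\delta_p^{3/4})$. A subsequence therefore converges in $L^2$, and the heavy cell makes the limit nonzero. Phase rigidity gives a contradiction, so (c) holds after decreasing $\delta_*$.

*Step 6: A single ring.* Minimize $E/N$ at $\omega_z=0$ over axially symmetric states supported in $|z|\le Z_0$. The infimum $\mu(Z_0)$ tends to $\mu_*$ as $Z_0\to\infty$.

For large $Z_0$, near-minimizers contain a heavy cell, by Eq. (3) and the choice of $\eta$. The LHY term bounds their mass in the finite box. A nonzero minimizer therefore exists, and we may take it nonnegative.

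Steps 1–4 use only comparison with cutoffs of $u$. They thus apply within this class, with $\mu=\mu(Z_0)$, $\inf G=0$ and $\delta=0$. The minimizer has a single cluster and exponential tails, uniformly in $Z_0$. Cutting it at distance about $D/5$ gives a slice $v$ with

$$
G_*[v]\le Ce^{-cD}+C\left[\mu(Z_0)-\mu_*\right].
$$

Taking $Z_0$ large proves (d).

---

[1] F. Bloch, Phys. Rev. A **7**, 2187 (1973).

[2] A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011); J. Polo *et al.*, arXiv:2410.17318.

[3] M. Nilsson Tengstrand *et al.*, Phys. Rev. A **103**, 013313 (2021); **107**, 063316 (2023).

[4] R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A **67**, 013608 (2003).

[5] S. Giovanazzi, A. Görlitz, and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002); Y. Tang *et al.*, Phys. Rev. Lett. **120**, 230401 (2018).

[6] M. Wenzel, Ph.D. thesis, Stuttgart (2018); K. Mukherjee *et al.*, Phys. Rev. A **108**, 023302 (2023).

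[7] K. Mukherjee, T. Arnone Cardinale, and S. M. Reimann, arXiv:2402.19126; Phys. Rev. A **111**, 033304 (2025).

[8] N. Bazhan *et al.*, arXiv:2204.14269.

[9] M. Schubert, K. Mukherjee, T. Pfau, and S. M. Reimann, Phys. Rev. Research **7**, 033110 (2025).

[10] M. Schubert, K. Mukherjee, P. Stürmer, and S. M. Reimann, arXiv:2601.05846.

[11] Y. Luo and A. Stylianou, arXiv:1806.00697; A. Triay, arXiv:1904.10672; W. Huang, Y. Liu, and X. Ruan, arXiv:2604.04460.

[12] M. Lewin and P. T. Nam, arXiv:2310.03495.

[13] J. Rubinstein and P. Sternberg, Commun. Math. Phys. **179**, 257 (1996); L. Almeida, Rev. Mat. Iberoam. **15**, 487 (1999).

[14] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011).

[15] W. F. Brown, Jr., *Micromagnetics* (Interscience, New York, 1963).

[16] G. Stampacchia, Ann. Inst. Fourier **15**, 189 (1965).

[17] R. L. Frank, R. Killip, and P. T. Nam, Lett. Math. Phys. **106**, 1033 (2016).

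[18] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).
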